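# Exponential lower bounds on neural-network quantum states for time evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks fitted to quench dynamics have been observed to grow exponentially with time, although they are not limited by entanglement. We prove lower bounds of this form that hold at any network depth and need no complexity assumption. In the self-dual kicked Ising chain, a network with fidelity $F$ after $t$ periods must pass at least $F2^{t-1}-4$ bits across a bulk cut, while the entanglement there is at most $t$ bits. With rectified linear units and arbitrary real weights, at least $F2^t/12-1$ neurons must depend on both sides. Both bounds are sharp up to a factor $O(t)$, and the smallest recurrent network with $O(t)$-bit arithmetic has $2^{t+O(\log t)}$ parameters. We also obtain exponential bounds for a fixed, time-independent, translation-invariant nearest-neighbor Hamiltonian. The bounds hold from chain lengths $2^{O(t)}$ on, and no exponential bound at a cut is possible for subexponential lengths.

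## I. INTRODUCTION

After a global quench, the entanglement of a spin chain typically grows linearly in time. Matrix-product states (MPS) then need an exponentially growing bond dimension. Neural-network quantum states (NQS) [1] can encode volume-law entanglement with few parameters [2], which suggests that they might avoid this cost.

Lin and Pollmann [3] tested this by fitting many architectures to quenches of an Ising chain with 20 spins. The parameter count grew exponentially in time for all of them. They asked for an explanation and suggested that it may require a measure other than entanglement. However, a numerical fit gives only an upper bound on the required size. Krinitsin *et al.* [4] recently reached the same accuracy with substantially fewer parameters and attributed the steepness of the earlier scaling to optimization.

Rigorous results have not settled the question. The hardness result of Gao and Duan [5] rests on a complexity assumption. Bounds based on entanglement [6] or mutual information [7] grow at most linearly in time at a cut of a chain, and bounds based on the Walsh spectrum [8] concern restricted classes of networks. Closest to our work, Qian and Wang [9] bound the memory of an exact autoregressive representation by the entropy of its conditional states. They extend this to finite fidelity for stabilizer examples, and for a specially constructed state whose memory cost is exponential in its entanglement. To our knowledge, no unconditional bound exponential in the evolution time has been shown for deep NQS at fixed fidelity.

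In this paper, we prove such bounds. The relevant measure is the classical communication needed to evaluate the amplitudes. We build on lower bounds for the gap-Hamming problem [10], which are related to the cost of transmitting quantum states classically [11]. We also use the simulation of networks by comparison protocols [12] and the emergent randomness found by Ho and Choi [13]. Section II derives a general fidelity bound. Section III applies it to a kicked chain and to a time-independent one. Section IV discusses the scope of the results.

## II. METHODS

We first define the cost of a network at a cut and then show how this cost limits the fidelity.

### A. Neural-network quantum states at a cut

Cut the chain into two intervals and write a configuration as $\sigma=(x,y)$. A network outputs amplitudes $\phi(x,y)$, which need not be normalized. Its fidelity with a normalized target is $F=|\langle\Psi|\phi\rangle|^2/\langle\phi|\phi\rangle$. We consider two classes, both of unrestricted depth and connectivity.

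*Finite-precision networks.* The network is an acyclic graph of arbitrary operations. Each node is assigned to one side of the cut, with every input on its own side. The amplitude is the product of a value computed on the left and a value computed on the right, either of which may be 1. This includes autoregressive networks. We write $Q$ for the total number of bits in the node values that are read on the opposite side.

*Real-weight ReLU networks.* Nodes that depend on only one side are arbitrary. Every other node is a real affine combination of earlier nodes, possibly followed by a rectified linear unit (ReLU). The amplitude or its logarithm is a complex affine combination of nodes. Weights and arithmetic have unlimited range and precision. We write $M$ for the number of ReLUs that depend on both sides.

### B. Piecewise low-rank wavefunctions

Let $\mu$ be the uniform measure on configurations and $\mathbb E$ its expectation. We attach an independent uniform number in $[0,1]$ to each of $x$ and $y$, so that sets can be split in any proportion. Amplitudes do not depend on these numbers.

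We say that $\phi$ has *profile* $(r,I)$ if, up to a null set, there is a countable partition into rectangles $R=A\times B$ such that $\phi$ has rank at most $r$ on each of them and

$$\sum_R\mu(R)\log_2\frac1{\mu(R)}\le I. \tag{1}$$

An MPS of bond dimension $\chi$ has profile $(\chi,0)$. Networks instead have small rank on many pieces.

**Lemma 1.** *A finite-precision network has profile $(1,Q)$. A real-weight ReLU network has profile $(2,6M)$.*

The proof is in Appendix A.

### C. A bound on the fidelity

Call a random vector $a\in\mathbb C^D$ with $\|a\|^2=D$ *$\kappa$-scrambled* if

$$\mathbb E\exp\frac{a^\dagger Ka-\operatorname{tr}K}{\kappa}\le2\exp\frac{\|K\|_2^2}{\kappa} \tag{2}$$

for every Hermitian $K$ with operator norm $\|K\|\le\frac12$. Here $\|\cdot\|_2$ is the Frobenius norm. The property is preserved by fixed unitaries and by complex conjugation.

**Lemma 2.** *Let the target amplitudes be proportional to $\psi(x,y)=b_y^\dagger a_x/\sqrt D$, where $a_x$ and $b_y$ are $\kappa$-scrambled and $\mathbb E|\psi|^2=1$. Every $\phi$ with profile $(r,I)$ satisfies*

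$$FD\le4r+2\kappa(I+2). \tag{3}$$

A rank argument would allow $F\approx1$ with $I=\log_2D$. Equation (3) requires $I$ of order $D$.

*Proof.* Fix a rectangle $R=A\times B$ of positive measure. Let $\Sigma_A=\mathbb E[aa^\dagger|A]$, which has trace $D$. Write $\Sigma_A=S_A+T_A$, where $S_A=\min(\Sigma_A,2)$ is obtained by truncating the eigenvalues.

Restricting the expectation in Eq. (2) to $A$ and applying Jensen's inequality gives

$$\operatorname{tr}K(\Sigma_A-1)-\|K\|_2^2\le\kappa\ln\frac2{\mu(A)}.$$

We choose $K=(S_A-1)/2$. Since $S_A=2$ on the support of $T_A$, this yields

$$\tfrac12\|S_A-1\|_2^2+\operatorname{tr}T_A\le2\kappa\ln\frac2{\mu(A)}. \tag{4}$$

The same holds for $B$, with $b$ in place of $a$. By the Cauchy–Schwarz inequality,

$$\begin{aligned}\operatorname{tr}S_AS_B&=D-\operatorname{tr}T_A-\operatorname{tr}T_B+\operatorname{tr}(S_A-1)(S_B-1)\\&\ge D-2\kappa\ln\frac4{\mu(R)}.\end{aligned} \tag{5}$$

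Regard $\psi$ as a kernel on $R$ with the conditional measure. Its squared singular values are $\lambda_i(\Sigma_A\Sigma_B)/D$, where $\lambda_1\ge\lambda_2\ge\cdots$ denote eigenvalues. The eigenvalues of a product of two positive semidefinite matrices are monotone in each factor, and $\lambda_i(S_AS_B)\le4$. For every $z\in\mathbb C$, the Eckart–Young theorem therefore gives

$$\mathbb E\big[|\psi-z\phi|^2\,\big|\,R\big]\ge\frac1D\sum_{i>r}\lambda_i(S_AS_B)\ge1-\frac{4r+2\kappa\ln(4/\mu(R))}D.$$

Averaging over $R$ and using $\min_z\mathbb E|\psi-z\phi|^2=1-F$ proves Eq. (3). ∎

## III. RESULTS

As in Ref. [3], we start an open Ising chain of $N$ spins in the $x$-polarized state and work in the $z$ basis. We apply the Ising terms and the transverse field alternately:

$$|\Psi(t)\rangle=U^t|+\rangle^{\otimes N},\qquad U=e^{i\frac\pi4\sum_pX_p}\;e^{i\frac\pi4\sum_pZ_pZ_{p+1}+ih\sum_pZ_p}. \tag{6}$$

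This is the self-dual kicked Ising chain [14]. We assume that $h/\pi$ is irrational, for example $h=0.1$. A time-independent Hamiltonian is treated in Sec. III D.

### A. Representation as an MPS

We recall how this model is contracted in the spatial direction [13,14]. Let $P(\theta)=\operatorname{diag}(1,e^{i\theta})$ and $S=P(\pi/2)$, and let $\mathsf H$ be the Hadamard gate. Up to global phases,

$$e^{i\pi X/4}=S\mathsf HS,\qquad e^{i\pi Z\otimes Z/4}=\mathrm{CZ}\,(S^\dagger\otimes S^\dagger),\qquad e^{ihZ}=P(-2h).$$

Insert a $z$ basis before every kick. The history of one spin then forms $t$ virtual qubits, numbered backward in time, with total dimension $D=2^t$. On these qubits define

$$W=\mathsf H^{\otimes t}\prod_{j<t}\mathrm{CZ}_{j,j+1}\prod_{j\le t}P_j(\theta_j),\qquad W_\sigma=W(iZ_1)^\sigma,\quad\sigma\in\{0,1\}. \tag{7}$$

For $j<t$, the factors $S$ from two kicks cancel the factors $S^\dagger$ from two bonds, so $\theta_j=-2h$. The earliest layer has no preceding kick, so $\theta_t=-2h-\pi/2$. The end spins lack one bond, which produces the boundary vector $v=(S|+\rangle)^{\otimes t}$.

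The initial state and the kicks contribute a factor $2^{-N(t+1)/2}$. Each of the $N-1$ bonds contributes $\sqrt D\,\mathsf H^{\otimes t}$, and each end contributes $\sqrt D\,v$. Hence, up to a global phase,

$$\psi(\sigma):=2^{N/2}\langle\sigma|\Psi(t)\rangle=\sqrt D\;v^T\mathsf H^{\otimes t}W_{\sigma_N}\cdots W_{\sigma_1}v. \tag{8}$$

This is an MPS of bond dimension $2^t$, so the entanglement at a cut is at most $t$ bits.

The matrix $\mathsf H^{\otimes t}W_\sigma$ is diagonal and thus equals $W_\sigma^T\mathsf H^{\otimes t}$. For a cut after site $n$ we obtain $\psi=b_y^\dagger a_x/\sqrt D$, with

$$a_x=\sqrt D\,W_{\sigma_n}\cdots W_{\sigma_1}v,\qquad\overline{b_y}=\sqrt D\,\mathsf H^{\otimes t}W_{\sigma_{n+1}}\cdots W_{\sigma_N}v. \tag{9}$$

### B. Approximation with NQS

**Theorem 1.** *There is a constant $C=C(h)$ with the following property. Let $t\ge1$, and take any cut with at least $2^{Ct}$ spins on each side. If a wavefunction with profile $(r,I)$ has fidelity $F$ with the state (6), then*

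$$F\,2^t\le4r+2I+4. \tag{10}$$

*In particular, finite-precision networks and real-weight ReLU networks obey, respectively,*

$$Q\ge F\,2^{t-1}-4,\qquad M\ge\frac{F\,2^t}{12}-1. \tag{11}$$

*Proof.* Appendix B shows that both vectors in Eq. (9) are $1$-scrambled. Normalization of $|\Psi(t)\rangle$ gives $\mathbb E|\psi|^2=1$. The claims follow from Lemmas 1 and 2. ∎

Ho and Choi [13] showed that such vectors become Haar distributed as the chain length tends to infinity at fixed $t$. Appendix B supplies the quantitative statement needed here: exponentially many moments converge within a length $2^{O(t)}$.

The theorem also covers hybrids. An MPS multiplied by a finite-precision network has profile $(\chi,Q)$, so at least one of $\chi$ and $Q$ must be of order $F2^t$.

### C. Scaling of the number of parameters

Fix $0<F<1$, and consider a network with $N_p$ parameters and $w$-bit arithmetic. Appendix A counts the values that cross the cut in the standard architectures. Equation (11) then gives the following bounds.

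| Architecture, of any depth | Necessary size |
|---|---|
| Recurrent, including gated, stacked and bidirectional | $N_p=\Omega(2^t/w)$ |
| Convolutional with dilations at most $d$, including gates, shortcuts and sum pooling | $N_p=\Omega(2^t/(wd))$ |
| Fully connected, or restricted Boltzmann machine | first hidden layer of width $\Omega(2^t/w)$ |

For recurrent networks, the exponent is attained by contracting the MPS within the network, as in Ref. [15]. Equation (8) is a recurrence on $2D$ real variables. Its update consists of a multiplication gated by the input spin, a diagonal layer and $t$ sparse Hadamard layers. This takes $O(t2^t)$ parameters, shared by all sites.

All these layers are unitary, so rounding changes $\psi$ by $O(NtD2^{-w})$. Thus $w=O(t+\log(N/\epsilon))$ suffices for infidelity $\epsilon$.

**Corollary.** *Fix $0<F<1$. Let $N\ge2\lceil2^{Ct}\rceil$ with $\log N=O(t)$, and let $w$ be a sufficiently large constant multiple of $t$. The smallest recurrent NQS with fidelity at least $F$ satisfies*

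$$\Omega(2^t/t)\le N_p\le O(t2^t). \tag{12}$$

The optimal growth rate is therefore exactly $\ln2$ per period, the same as that of the bond dimension. The same network has $Q=O(t2^t)$.

The bound on $M$ is equally sharp. One-sided subnetworks compute $a_x$ and $b_y$, and $b_y^\dagger a_x$ requires $4D$ real products. Numbers in $[-1,1]$ can be multiplied to accuracy $\delta$ with $O(\log(1/\delta))$ ReLUs [16]. After rescaling, $M=O(2^t(t+\log(1/\epsilon)))$ suffices.

### D. Time-independent Hamiltonian

Exponential growth does not require periodic driving.

**Theorem 2.** *There are constants $c,C'>0$, a translation-invariant nearest-neighbor Hamiltonian $\hat H$ with 20 states per site, and a fixed local basis with the following property. Let $t\ge C'$, let $m$ be an integer with $1\le m\le ct$, and let $N\ge C'tm2^m$ be even. Then there are an initial state $|\Psi_0\rangle$, which is a product over pairs of neighboring sites, and a cut such that fidelity $F$ with $e^{-i\hat Ht}|\Psi_0\rangle$ requires*

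$$Q+1\ge cF2^m,\qquad M+1\ge cF2^m \tag{13}$$

*for the two network classes, respectively.*

Taking $m=\lfloor ct\rfloor$ gives exponential growth in time, and the table above holds with $2^m$ in place of $2^t$. For shorter chains, the largest allowed $m$ gives a bound of order $N/(t\log N)$. This is close to the $O(N)$ bits that suffice to transmit one side in full.

In the model, qubits are carried past one another by freely hopping particles and holes. The resulting amplitudes are inner products of two sign vectors of length $2^m$, one specified by each side. Appendix C gives the construction and the proof.

## IV. CONCLUSION

We have proved that the exponential growth reported in Ref. [3] occurs as a limit of representation, which no optimizer can remove. Fixing the spins on one side of a cut leaves a virtual state of only $O(t)$ qubits. These states are spread so widely that a classical network must handle a finite fraction of their exponentially many components. Entanglement counts the qubits, whereas the size of the network is set by the number of components.

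The results have several limits. They concern the stated bases, and they do not cover the two time-independent Ising quenches of Ref. [3]. In Theorem 2 the initial state depends on $t$.

Exponentially long chains are unavoidable for these bounds, since $Q=O(N)$ always suffices. For $N$ polynomial in $t$ and $h=0.1$, the amplitudes are computable in polynomial space. A superpolynomial lower bound on unrestricted networks in that regime would therefore imply $\mathrm{PSPACE}\not\subset\mathrm P/\mathrm{poly}$.

Finally, we have matched the parameter bound only for recurrent networks. Other architectures may pay a further price for the chain length itself. Attention layers and very large dilations can move many values with few weights, so for them the theorems bound the activations rather than the parameters.

## Appendix A: Network architectures

*Finite precision.* Group the configurations by the list of values that cross the cut. There are at most $2^Q$ groups. If $(x,y)$ and $(x',y')$ give the same list, induction along the graph shows that $(x,y')$ does too. Each group is therefore a rectangle. Within it, left nodes depend only on $x$ and right nodes only on $y$, so $\phi$ has rank at most one.

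*Real weights.* Following Ref. [12], we determine the signs of the two-sided ReLUs in topological order. Consider a rectangle on which all earlier signs are fixed. There the next pre-activation has the form $\alpha(x)+\beta(y)$. We show that fixing its sign adds at most $16/3$ bits of entropy.

Using the auxiliary numbers to break ties, choose independent uniform quantile variables $u(x),u'(y)\in[0,1)$ in which $\alpha$ and $\beta$ are nondecreasing. The event $\alpha+\beta>0$ is then an increasing subset of the unit square.

In the grid of $4^k$ dyadic squares, each of the $2^{k+1}-1$ increasing diagonals contains at most one square that meets both the event and its complement. Partition the unit square into the maximal dyadic squares on which the event is constant. A random point lies in a square of mean level at most

$$\sum_{k\ge0}(2^{k+1}-1)4^{-k}=\tfrac83.$$

A square of level $k$ has measure $4^{-k}$, so the partition has entropy at most $16/3$.

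By the chain rule, all $M$ signs cost at most $6M$ bits. On each final rectangle, the amplitude is $f(x)+g(y)$ or $e^{f(x)}e^{g(y)}$ for some functions $f,g$. Its rank is at most two, which proves Lemma 1. ∎

*Values crossing the cut.* A recurrent network passes its state variables, each of which has at least one parameter, and possibly the adjacent spins. Hence $Q=O(wN_p)$.

A convolution with filter size $k$, dilation $d$ and $n_c$ input channels reads $O(dkn_c)$ values across the cut and has at least $kn_c$ weights. Sitewise gates and shortcuts add nothing. Sum pooling adds one partial sum per channel, and any layers after it can be placed on the right. Hence $Q=O(wdN_p)$.

A fully connected network or restricted Boltzmann machine passes one partial sum over the left spins for each neuron of its first hidden layer.

## Appendix B: Scrambling of the virtual qubits

We show that $a_x$ is $1$-scrambled for $n\ge2^{Ct}$. The statement for $b_y$ then follows from Eq. (9). Constants may depend on $h$. Deducing a spectral gap from short words is a standard method; see Ref. [17].

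### 1. Short words

Write $O(s)=W^{-s}OW^s$, and set $Z_0=Z_{t+1}=1$. Equation (7) gives

$$Z_j(-1)=X_j,\qquad Z_j(1)=Z_{j-1}A_jZ_{j+1},\qquad A_j=\cos\theta_j\,X_j-\sin\theta_j\,Y_j. \tag{B1}$$

Since $A_jX_j=e^{i\theta_jZ_j}$, we also have

$$[Z_j(1)Z_j(-1)]^2=e^{2i\theta_jZ_j}. \tag{B2}$$

Every such identity remains valid when all operators are shifted by the same $s$. We ignore global phases.

**Lemma 3.** *Take any $4t$ consecutive integers $s$. Every unitary on $t$ qubits is within operator distance $1/(30D)$ of a product of at most $L=2^{O(t)}$ of the corresponding operators $Z_1(s)$.*

*Proof.* Let $\Gamma_j$ consist of all gates on qubit $j$, together with $\mathrm{CZ}_{j-1,j}$ if $j>1$. We claim that each element of $\Gamma_{j+1}$ is exactly a product of boundedly many elements of the sets $\Gamma_j(s)$ with $|s|\le2$. The following gates are such products, for all angles $\alpha$.

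1. Conjugating $e^{i\alpha Z_j(1)}$ by $\mathrm{CZ}_{j-1,j}$, if present, and by a gate on qubit $j$ gives $e^{i\alpha Z_jZ_{j+1}}$. Setting $\alpha=\pi/2$ and multiplying by $Z_j$ gives $Z_{j+1}$.
2. Shifting step 1 by $s=-1$ gives $e^{i\alpha X_jX_{j+1}}$. Conjugation by $\mathsf H_j$ and then by $e^{i\pi Z_jZ_{j+1}/4}$ gives $e^{\pm i\alpha Y_{j+1}}$.
3. Step 1 at $s=\pm1$ and Eq. (B2) give $e^{2i\theta_{j+1}Z_{j+1}}$. Conjugation by this gate turns the $y$ axis through the angle $4\theta_{j+1}\notin\pi\mathbb Z$. Every rotation is a product of rotations about two given distinct axes, with the number of factors bounded in terms of their angle [18]. This yields all gates on qubit $j+1$.
4. Finally, $\mathrm{CZ}_{j,j+1}\propto e^{i\pi(Z_jZ_{j+1}-Z_j-Z_{j+1})/4}$.

This proves the claim. Every $t$-qubit unitary is a product of $2^{O(t)}$ one-qubit and nearest-neighbor CZ gates [19]. By induction, it is therefore a product of $2^{O(t)}$ elements of the sets $\Gamma_1(s)$ with $|s|\le2t-2$.

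By Eq. (B2) and its shift, $e^{2i\theta_1Z_1}$ and $e^{2i\theta_1X_1}$ are words in $Z_1(-2),\dots,Z_1(1)$. They generate a dense subgroup of $SU(2)$ because $\theta_1/\pi$ is irrational. The Solovay–Kitaev theorem [20] then approximates every one-qubit gate to accuracy $\delta$ by a word of length $O(\log^4(1/\delta))$ in these gates and their inverses.

Applying this to each factor, with a sufficiently small $\delta=2^{-O(t)}$, proves the lemma for $-2t\le s<2t$. Conjugation by powers of $W$ gives all other windows. ∎

### 2. Convergence of moments

For $1\le k\le6D$, let $\pi_k(g)$ be conjugation by $g^{\otimes k}$. It is unitary for the Frobenius inner product, and $\|\pi_k(g)-\pi_k(g')\|\le2k\|g-g'\|$. Its Haar average $\Pi$ projects onto the invariant vectors. With the orthogonal projectors $\Pi_s=[1+\pi_k(Z_1(s))]/2$,

$$\mathbb E\,\pi_k(W_{\sigma_n}\cdots W_{\sigma_1})=\pi_k(W)^n\,\Pi_{n-1}\cdots\Pi_0. \tag{B3}$$

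Let $\xi$ be a unit vector with $\Pi\xi=0$. The Haar average of $\|\pi_k(g)\xi-\xi\|^2$ is $2$, so some $g$ moves $\xi$ by at least $\sqrt2$. Its approximating word from Lemma 3 moves $\xi$ by at least $\sqrt2-2/5>1$. By the triangle inequality, every window of length $q=4t$ contains an $s$ with $\|(1-\Pi_s)\xi\|\ge1/(2L)$.

Apply the projectors of this window in order, producing vectors $\xi_s$ and a final vector $\xi'$. By Pythagoras, the squared lengths of the successive changes sum to $1-\|\xi'\|^2$. Since $\xi_s$ lies in the range of $\Pi_s$,

$$\frac1{4L^2}\le\|\xi-\xi_s\|^2\le q\,(1-\|\xi'\|^2).$$

Each window thus contracts the kernel of $\Pi$ by a factor at most $e^{-1/(8qL^2)}$. Consequently,

$$\big\|\mathbb E\,\pi_k(W_{\sigma_n}\cdots W_{\sigma_1})-\Pi\big\|\le\eta:=\tfrac12e^{-D^{3/2}} \tag{B4}$$

as soon as $\lfloor n/q\rfloor\ge8qL^2(D^{3/2}+1)$. This holds for $n\ge2^{Ct}$ with a suitable $C$.

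### 3. The exponential moment

Let $\|K\|\le\frac12$ and $K'=K-\operatorname{tr}K/D$. Then $|a^\dagger K'a|\le D$ and $\|K'\|_2\le\sqrt D$.

First let $a$ be Haar distributed on the sphere of radius $\sqrt D$. A standard complex Gaussian vector can be written as $g=\rho a$, with $\rho$ independent of $a$ and $\mathbb E\rho^2=1$. Jensen's inequality gives

$$\mathbb E_{\rm Haar}\,e^{a^\dagger K'a}\le e^{-\operatorname{tr}K}\,\mathbb E\,e^{g^\dagger Kg}=\frac{e^{-\operatorname{tr}K}}{\det(1-K)}\le e^{\|K\|_2^2}. \tag{B5}$$

The last step uses $-\ln(1-z)\le z+z^2$ for real $|z|\le\frac12$.

Next, $(a^\dagger K'a)^k=\operatorname{tr}[K'^{\otimes k}(aa^\dagger)^{\otimes k}]$. By Eq. (B4), its mean for $a=a_x$ differs from its Haar mean by at most $\eta D^{3k/2}$ when $k\le6D$. The two exponential moments therefore differ by at most

$$\eta\,e^{D^{3/2}}+2\sum_{k>6D}\frac{D^k}{k!}\le\frac12+2^{1-6D}<1.$$

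Together with Eq. (B5), this proves Eq. (2) with $\kappa=1$. ∎

## Appendix C: The time-independent quench

We prove Theorem 2. The use of free hopping to drive gates is adapted from Hamiltonian cellular automata [21].

### 1. Hamiltonian and initial state

Each site has a conserved bit, which says whether it is *marked*, and holds one token. A token is either a particle or a hole:

- A particle is idle, or a *parity* particle with a qubit $d$, or a *flag* particle with a qubit $f$.
- A hole is idle, or a *data* hole with two qubits $s,g$.

This gives $2(1+2+2+1+4)=20$ states. The network receives $d$ in the $z$ basis and $s,g,f$ in the $x$ basis. The gates below are described in the $z$ basis.

Let $T_p$ exchange a particle on site $p-1$ with a hole on site $p$, including their qubits, and annihilate all other arrangements. In two cases it also applies a gate:

- For a parity particle and a data hole, it applies $d\mapsto d\oplus s$ if site $p$ is marked.
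- For a flag particle and a data hole, it swaps $f$ and $g$ if $s=1$.

The Hamiltonian on the open chain is

$$\hat H=i\sum_p(T_p-T_p^\dagger). \tag{C1}$$

Choose a multiple $\ell$ of 4 with $1.4\ell\le t\le1.6\ell$. For small $c$ we have $m\le\ell/8$. Put $D=2^m$ and $n=4mD+4$. Number the sites so that the chain extends at least $40\ell$ beyond the *active region* $0\le p\le2(n+2)\ell$ on both sides. This requires only $O(tm2^m)$ sites. Mark the sites in $\ell\mathbb Z$.

Initially, sites $2q-1$ and $2q$ hold particle number $q$ and hole number $q$, in the symmetric superposition of their two orders. All tokens are idle except the following, where $1\le a\le m$.

| Token | Number | Range | Initial qubits |
|---|---|---|---|
| data hole | $k\ell+a$ | $1\le k\le n+1$ | $s_{k,a}$ in $\lvert+\rangle$, $g_{k,a}=0$ |
| parity particle | $k\ell-a$ | $1\le k\le n$ | $d_{k,a}=0$ |
| flag particle | $k\ell-3\ell/4$ | $1\le k\le n$ | $f_k=1$ |

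### 2. Reduction to free fermions

Particles keep their order, and so do holes. Particle $i$ can pass hole $j$ only on the bond $(p-1,p)$ with $p=i+j$. The gate applied in this crossing thus depends only on $(i,j)$.

For an occupation pattern $\omega$, let $V_\omega$ be the product of gates along a sequence of forward hops to $\omega$, starting with all particles on the left. Crossings that share a token have a fixed order, and the others commute. Hence $V_\omega$ does not depend on the sequence. Conjugation by $\sum_\omega|\omega\rangle\langle\omega|\otimes V_\omega$ removes all gates from $\hat H$ and leaves free hopping.

Parity particle $(k,a)$ meets data hole $(k',a')$ at a marked site only if $a=a'$. The crossings that carry gates therefore have

$$j-i=(k'-k)\ell+2a\quad\text{(parity)},\qquad j-i=(k'-k)\ell+\tfrac34\ell+a\quad\text{(flag)}. \tag{C2}$$

All these values are nonzero and differ from $t$ by at least $0.15\ell$.

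Initially, the crossings with $j<i$ have occurred and those with $j>i$ have not. Since no gate has $j=i$, all initial patterns share one unitary $V_0$. At time $t$, a pattern $\omega$ thus has its free-fermion amplitude, and its qubits have undergone $V_\omega V_0^\dagger$.

### 3. Concentration of the current

After a Jordan–Wigner transformation, the hopping state is a Slater determinant with initial orbitals $(|2q-1\rangle+|2q\rangle)/\sqrt2$. The one-particle Hamiltonian is $i(\tau-\tau^\dagger)$, where $\tau$ is the right shift. On the infinite line, the velocity $\tau+\tau^\dagger$ is conserved and has mean 1 in each orbital. The position of orbital $q$ is then distributed as $Y+2q$, with $\mathbb EY=t-\frac12$.

For $p$ in the active region, let $\nu_p$ be the label of the last particle to the left of site $p$. Up to a constant, this is the particle count on that side. Let $G$ be the Gram matrix of the evolved orbitals restricted to that side.

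In the exponential series of the propagator, the terms of order at least $j\ge10t$ have total norm at most $3e^{-j/2}$. Orbitals starting at a distance $j>10t$ from the bond therefore cross it with probability exponentially small in $j$. The remaining $O(t)$ orbitals agree with those of the infinite line up to exponentially small errors. It follows that

$$\mathbb E\nu_p=\mathbb E\Big\lfloor\frac{p-1-Y}2\Big\rfloor+O(1)=\frac{p-t}2+O(1),\qquad\sum_qG_{qq}(1-G_{qq})=O(t).$$

The moment-generating function of the particle count is $\det[1+(e^\lambda-1)G]$. For every real $\lambda$, Hadamard's inequality bounds it by $\prod_q[1+(e^\lambda-1)G_{qq}]$. This is the expression for independent Bernoulli variables, so Bernstein's bound applies:

$$\Pr\big[\,|\nu_p-(p-t)/2|>0.07\ell\,\big]\le2e^{-c_1t} \tag{C3}$$

for large $t$ and an absolute constant $c_1>0$.

Call a pattern *good* if no such deviation occurs in the active region. For small $c$ and large $C'$, a union bound shows that the other patterns have total probability at most $1/D$.

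Particle $i$ has passed hole $j$ exactly when $\nu_{i+j}<i$. In a good pattern, the crossings (C2) that have occurred are therefore exactly those with $j-i<t$. So $V_\omega V_0^\dagger$ consists of the gates with $0<j-i<t$. Parity particles of block $k$ have read the registers $s_k$ and $s_{k+1}$, and flag $k$ has passed only register $s_k$.

The qubits are thus in the uniform superposition over $s_1,\dots,s_{n+1}\in\{0,1\}^m$, with

$$d_k=s_k\oplus s_{k+1},\qquad f_k=\mathbf 1[s_k=0], \tag{C4}$$

and with each $g_k$ a function of $s_k$.

### 4. Amplitudes and fidelity

Let $c_k\in\{0,1\}$ be the $x$-basis value of $f_k$. Define a *sector* by fixing the whole configuration except the $c_k$.

In a sector with a good pattern, $s_k=s_1\oplus e_k$, where $e_k=d_1\oplus\cdots\oplus d_{k-1}$. Only the sum over $s=s_1$ remains. The fixed $x$-basis values contribute a sign $\epsilon_s$ to each term, so the amplitudes in the sector are proportional to

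$$\psi(c_1,\dots,c_n)=\frac1{\sqrt D}\sum_{s\in\{0,1\}^m}\epsilon_s\prod_{k\le n:\,e_k=s}(-1)^{c_k}. \tag{C5}$$

Cut the chain just before site $n\ell$. In a good pattern, flags with $k<n/2$ are on the left and flags with $k>n/2$ are on the right. Given the pattern, $e_2,\dots,e_n$ are independent and uniform under the Born distribution. Each side holds at least $2mD$ of them. Both sides therefore contain every element of $\{0,1\}^m$, except with probability $2De^{-2m}\le2/D$.

When this holds, take the $c_k$ uniformly at random. Equation (C5) becomes $b^Ta/\sqrt D$ for two independent uniform sign vectors, one determined by each side. In particular, $\mathbb E|\psi|^2=1$.

A uniform sign vector $a$ is $7$-scrambled. To see this, let $K_0$ be the off-diagonal part of $\operatorname{Re}K$. Then $a^TKa-\operatorname{tr}K=a^TK_0a$, with $\|K_0\|\le1$, $\operatorname{tr}K_0=0$ and $\|K_0\|_2\le\|K\|_2$. Realize $a$ as the signs of a standard real Gaussian vector $\gamma$, so that $\mathbb E[\gamma^TK_0\gamma\,|\,a]=\frac2\pi a^TK_0a$. Jensen's inequality gives

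$$\mathbb E\,e^{a^TK_0a/7}\le\det(1-\pi K_0/7)^{-1/2}\le e^{\pi^2\|K\|_2^2/98}\le e^{\|K\|_2^2/7}.$$

Fixing inputs increases neither $Q$ nor $M$, so Lemmas 1 and 2 apply in each such sector. The remaining sectors have total Born weight at most $3/D$.

If sector $\zeta$ has Born weight $p_\zeta$ and restricted fidelity $F_\zeta$, the Cauchy–Schwarz inequality gives $F\le\sum_\zeta p_\zeta F_\zeta$. Here $F_\zeta=0$ if the network vanishes on the sector. We conclude that

$$F\,2^m\le3+4r+14(I+2),$$

with $(r,I)=(1,Q)$ or $(2,6M)$. This proves Theorem 2. ∎
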